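\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tmu}{\widetilde\mu}

\title[Inverse medium problem]{A Short Proof of Stability for the\\ Inverse Medium Problem with Internal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recovery of a coefficient $q$ from the internal energy $qu^2$ degenerates where the field $u$ vanishes. Choulli and Triki proved that it is nevertheless stable, with a double logarithmic modulus. We give a short, self-contained proof of their stability estimates. One extra variable moves $q$ into the principal part of the equation. Their general estimate then follows from a weighted energy identity and one monotonicity formula on a single ellipsoid. The proof gives a H\"older modulus and does not use their geometric assumption on the domain.
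\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods probe a tissue with two kinds of waves, one supplying contrast and the other resolution. Boundary measurements are first converted into an interior quantity, from which the physical parameter is then computed \cite{Ba}. For microwave imaging under ultrasonic perturbation \cite{ACGRT}, this quantity is an electric energy density. The present note concerns the second step of that inversion.

\smallskip
Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with boundary $\Gamma$. All functions are real valued. We set $L_q=\dv(A\nabla\,\cdot\,)+q$ and assume throughout the following conditions, which are {\bf a1}--{\bf a5} of \cite{CT1}.

\smallskip
\noindent{\bf h1}. $\Omega$ is of class $C^{1,1}$.

\noindent{\bf h2}. The matrix $A$ is symmetric and uniformly elliptic, with entries in $W^{1,\infty}(\Omega)$.

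\noindent{\bf h3}. $g\in W^{2-1/p,p}(\Gamma)$ for some $p>n$, and $g\not\equiv0$.

\smallskip
When $0$ is not a Dirichlet eigenvalue of $L_q$, let $u_q\in H^1(\Omega)$ solve
\begin{equation}\label{bvp}
L_qu_q=0\ \text{ in }\Omega,\qquad u_q=g\ \text{ on }\Gamma .
\end{equation}
The inverse problem is to determine $q$ from $I_q=qu_q^2$, with $A$ and $g$ known.

\smallskip
Local stability was obtained by Triki \cite{Tr} when $u_q$ has no zeros. Once zeros are allowed, one has to bound the rate at which $u_q$ can vanish. For $A=\Id$, Alessandrini \cite{Al} proved interior H\"older stability by combining a decomposition into nodal domains with propagation of smallness, doubling inequalities and Muckenhoupt weights. For general $A$, Choulli and Triki \cite{CT1} proved a weighted estimate and deduced a double logarithmic one. Their deduction uses a Carleman inequality, a three spheres inequality iterated along cones and broken lines, Caccioppoli's inequality and Sobolev interpolation. In \cite{CT2} they reached a H\"older modulus for $A=\Id$. There the iterated three spheres inequality is kept, and it serves to initialize a frequency function on small balls. The argument of \cite{CT2} is also used in \cite{Ch}.

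\smallskip
Our simplification comes from the fact that the admissible coefficients $q$ are positive and Lipschitz. The function $U(x,t)=e^tu_q(x)$ therefore solves
\begin{equation}\label{lift}
\dv_x(A\nabla_xU)+\partial_t(q\,\partial_tU)=0\quad\text{in }\Omega\times\mathbb R,
\end{equation}
a uniformly elliptic equation with Lipschitz coefficients and no lower order term. The frequency function of such an equation is almost monotone at \emph{all} radii. We may thus start it on an ellipsoid that touches the boundary, where $U$ is known. When $g$ has no zeros, this single ellipsoid replaces the whole propagation of smallness. When $g$ may vanish, the same lemma is applied a fixed number of times.

\smallskip
The individual tools are not new. The frequency function is due to Almgren and, for Lipschitz coefficients, to Garofalo and Lin \cite{GL}. We include the standard proof of its monotonicity by a Rellich identity (see, e.g., \cite{Je}). Adding a variable is a familiar device for eigenfunctions \cite{Li}. Section \ref{s4} condenses the computation of \cite[Section 5]{CT1}, and the passage from a polynomial lower bound to a H\"older estimate follows \cite{ADFV,CT2}. Our contribution is the route through \eqref{lift} and the maximal ellipsoid. The only results quoted in the stability proofs are $W^{2,p}$ regularity, Sobolev embeddings and the weak maximum principle.

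\smallskip
Section \ref{s2} contains the statements and Section \ref{s3} the a priori bound for \eqref{bvp}. The weighted estimate is proved in Section \ref{s4}, and the weight is removed in Section \ref{s5}.

\section{Main results}\label{s2}

We work with the class of coefficients of \cite{CT1}. Fix $q_0>0$, $0<k<1$, $M>0$, and $q^*\in L^\infty(\Omega)$ such that $q^*\ge2q_0$ and $0$ is not a Dirichlet eigenvalue of $L_{q^*}$. Let $m^*$ be the norm on $L^2(\Omega)$ of the inverse of $L_{q^*}$ under the Dirichlet condition, and put
\[
\mathscr Q_M=\big\{q;\ \|q\|_{W^{1,\infty}(\Omega)}\le M,\ \ \|q-q^*\|_{L^\infty(\Omega)}\le\min(k/m^*,q_0)\big\}.
\]
In particular $q\ge q_0$ for $q\in\mathscr Q_M$. We call $(q,\tq)$ \emph{admissible} if $q,\tq\in\mathscr Q_M$ and $q-\tq\in H^1_0(\Omega)$, and we then write
\[
\varepsilon=\big\|\sqrt{I_q}-\sqrt{I_{\tq}}\big\|_{H^1(\Omega)} .
\]
Unless stated otherwise, the positive constants $c,C,N,\gamma$ depend only on the \emph{data} $\Omega,A,g,p,q^*,q_0,k,M$. They may change from line to line.

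\begin{theorem}[Weighted stability]\label{tw}
For every admissible pair,
\[
\big\|\sqrt{I_q}\,(q-\tq)\big\|_{H^1(\Omega)}\le C\varepsilon^{1/2}.
\]
\end{theorem}

\begin{theorem}[General stability]\label{tg}
Suppose that $|g|>0$ on $\Gamma$. For every admissible pair,
\[
\|q-\tq\|_{L^\infty(\Omega)}\le C\varepsilon^\gamma .
\]
\end{theorem}

The boundary datum may have zeros in the next statement.

\begin{theorem}[Interior stability]\label{ti}
Let $K\subset\Omega$ be compact. There are $C,\gamma>0$, depending on the data and on $K$, such that for every admissible pair
\[
\max_K|q-\tq|\le C\varepsilon^\gamma .
\]
\end{theorem}

\begin{remark}
These results contain the three stability theorems of \cite{CT1}, numbered here as in the arXiv version. Theorem \ref{tw} is their Theorem 2.2. Their Theorems 2.3 and 2.4 assert that, for $0<\theta<\frac14$,
\begin{equation}\label{loglog}
\|q-\tq\|_{L^\infty(\Omega)}\le C_0\Big[\,\big|\ln(C_1|\ln s|)\big|^{-1}+s\Big],\qquad s=\varepsilon^\theta,
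\end{equation}
when $|g|>0$ on $\Gamma$, respectively when $q=\tq$ in a fixed open neighborhood $\omega$ of $\Gamma$ in $\overline\Omega$. In these two cases Theorem \ref{tg}, respectively Theorem \ref{ti} with $K=\overline\Omega\setminus\omega$, bounds the left side by $Cs^{\gamma/\theta}$. This gives \eqref{loglog} with $C_1=1$ for $s\le e^{-e}$. For larger $s$, the left side is at most $2M\le2Me^es$. The broken line assumption {\bf a6} of \cite{CT1} is not needed.
\end{remark}

\begin{remark}[Uniqueness; not used below]
Theorem 2.1 of \cite{CT1} is a separate, qualitative statement: for bounded $q,\tq$ with $\tq/q$ continuous and without zeros on $\overline\Omega$, $I_q=I_{\tq}$ implies $q=\tq$. It needs a sign condition, because of the nonuniqueness found by Bal and Ren \cite{BR}. Indeed, let $-\Delta\psi=\kappa^2\psi$, $\psi|_\Gamma=0$, with $\psi\not\equiv0$ small, and let $u_\pm=e^{\kappa x_1}\pm\psi$. For $A=\Id$, the distinct coefficients $q_\pm=-\kappa^2u_\mp/u_\pm$ have the solutions $u_\pm$ and the same data $-\kappa^2u_+u_-$.

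For $q,\tq>0$ the statement is true. With $\beta=\sqrt{\tq/q}$ we have $|u_q|=\beta|u_{\tq}|$. Hence $w=|u_q|-|u_{\tq}|$ solves $L_0w=\beta qw$ in $O=\{x\in\Omega;\ u_q(x)\ne0\}$ and vanishes on $\partial O$. The maximum principle gives $w=0$, so $\beta=1$ in $O$. Finally, $O$ is dense by the classical unique continuation theorem for Lipschitz principal part and bounded lower order terms \cite{AKS}.
\end{remark}

\section{Regularity of the direct problem}\label{s3}

By \cite[Theorem 9.15 and Lemma 9.17]{GT}, under {\bf h1} and {\bf h2} the operator $L_0$ is an isomorphism from $W^{2,s}(\Omega)\cap W^{1,s}_0(\Omega)$ onto $L^s(\Omega)$, for $1<s<\infty$.

\begin{proposition}\label{preg}
For $q\in\mathscr Q_M$, problem \eqref{bvp} has a unique solution, and
\[
\|u_q\|_{W^{2,p}(\Omega)}+\|u_q\|_{C^1(\overline\Omega)}\le C.
\]
\end{proposition}

\begin{proof}
If $v\in H^1_0(\Omega)$ and $L_qv=F\in L^2(\Omega)$, then $L_{q^*}v=F+(q^*-q)v$, so $(1-k)\|v\|_{L^2}\le m^*\|F\|_{L^2}$. In particular $0$ is not a Dirichlet eigenvalue of $L_q$. Take $G\in W^{2,p}(\Omega)$ with trace $g$, and apply this to $v=u_q-G$ and $F=-L_qG$, which is bounded in $L^p$. Then $L_0v=F-qv$ is bounded in $L^2$, so $v$ is bounded in $H^2\subset L^\infty$. Hence $L_0v$ is bounded in $L^p$, and $v$ is bounded in $W^{2,p}\subset C^1(\overline\Omega)$.
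\end{proof}

By {\bf h1}, the elements of $W^{1,\infty}(\Omega)$ are Lipschitz on $\overline\Omega$. Thus $A$, $q$, $q^{\pm1/2}$, $u_q$ and $\sqrt{I_q}=\sqrt q\,|u_q|$ are bounded and Lipschitz on $\overline\Omega$, uniformly in $q\in\mathscr Q_M$. Moreover, $q=\tq$ on $\Gamma$ for an admissible pair.

\section{The weighted stability estimate}\label{s4}

\begin{proof}[Proof of Theorem \ref{tw}]
Let $J=\sqrt{I_q}$ and $\mu=q^{-1/2}$, and define $\tJ,\tmu$ likewise. The function $h=\mu-\tmu$ is Lipschitz and vanishes on $\Gamma$. For $m\in\{\mu,\tmu\}$, consider the quadratic form
\[
Q_m(w)=\int_\Omega\Big(A\nabla(mw)\cdot\nabla(hw)-\frac hm\,w^2\Big)dx,
\]
which is bounded on $H^1(\Omega)$ by a constant depending only on the data. Testing the equation for $u=u_q$ against $hu/\mu\in H^1_0(\Omega)$ gives
\[
\int_\Omega A\nabla u\cdot\nabla(hu/\mu)\,dx=\int_\Omega\frac h\mu\,J^2dx .
\]
On the left we may replace $u$ by $|u|=\mu J$, because $u\nabla u=|u|\nabla|u|$ and $A\nabla u\cdot\nabla u=A\nabla|u|\cdot\nabla|u|$ almost everywhere. So $Q_\mu(J)=0$, and in the same way $Q_{\tmu}(\tJ)=0$. Since $1/\tmu-1/\mu=\sqrt{q\tq}\,h$, it follows that
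\[
\int_\Omega\Big(A\nabla(hJ)\cdot\nabla(hJ)+\sqrt{q\tq}\,(hJ)^2\Big)dx
=Q_\mu(J)-Q_{\tmu}(J)=Q_{\tmu}(\tJ)-Q_{\tmu}(J).
\]
The right side is at most $C\|J+\tJ\|_{H^1}\|J-\tJ\|_{H^1}\le C\varepsilon$, so $\|hJ\|_{H^1}^2\le C\varepsilon$. To conclude, note that $J(q-\tq)=-q\tq(\mu+\tmu)\,hJ$, and that $q\tq(\mu+\tmu)$ is bounded in $W^{1,\infty}(\Omega)$.
\end{proof}

\section{The general stability estimates}\label{s5}

\subsection{Rate of vanishing of the solution}

Let $d=n+1$. We write $\mathbb B_r$ and $\mathbb S_r$ for the ball and the sphere of $\mathbb R^d$ with center $0$ and radius $r$.

\begin{lemma}\label{lfreq}
Let $\Lambda\ge1$. Let $P$ be a symmetric matrix function on $\overline{\mathbb B}_1$, with Lipschitz constant at most $\Lambda$, such that $P\ge\Lambda^{-1}\Id$ and $P(0)=\Id$. Let $V\in C^1(\overline{\mathbb B}_1)\cap H^2(\mathbb B_1)$ satisfy
\[
\dv(P\nabla V)=0,\qquad|\nabla V|\le\Lambda,\qquad\sup_{\mathbb B_1}|V|\ge\Lambda^{-1}.
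\]
Then $\sup_{\mathbb B_r}|V|\ge cr^N$ for $0<r\le1$, where $c,N>0$ depend only on $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$ and $\Lambda$. Put
\[
\nu=z/|z|,\qquad\sigma=P\nu\cdot\nu,\qquad X=Pz/\sigma,\qquad W=P\nabla V\cdot\nabla V.
\]
From $P-\Id=O(|z|)$, $\nabla P=O(1)$ and $\nabla\nu=O(1/|z|)$ we get $\sigma=1+O(|z|)$ and $\nabla\sigma=O(1)$. As $\sigma\ge\Lambda^{-1}$, we also get
\[
\dv(P\nu)=\frac{d-1}{|z|}+O(1),\qquad\nabla X=\Id+O(|z|).
\]
The product rule and the equation for $V$ now give, almost everywhere,
\begin{align*}
\dv(V^2P\nu)&=2V\,P\nabla V\cdot\nu+\Big(\frac{d-1}{|z|}+O(1)\Big)\sigma V^2,\\
\dv\big(WX-2(X\cdot\nabla V)P\nabla V\big)
&=W\dv X+X_\ell\,\partial_\ell P_{ij}\,\partial_iV\partial_jV-2\,\partial_iX_\ell\,\partial_\ell V\,P_{ij}\partial_jV\\
&=\big(d-2+O(|z|)\big)W .
\end{align*}
Both vector fields are bounded, lie in $W^{1,1}(\mathbb B_1)$ and are continuous away from $0$, so the divergence theorem applies to them on each $\mathbb B_r$. Define
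\[
H(r)=\int_{\mathbb S_r}\sigma V^2,\qquad
D(r)=\int_{\mathbb B_r}W=\int_{\mathbb S_r}V\,P\nabla V\cdot\nu,\qquad
Z(r)=\int_{\mathbb S_r}\frac{(P\nabla V\cdot\nu)^2}{\sigma}.
\]
The first identity, with $H(r)=\int_{\mathbb B_r}\dv(V^2P\nu)$, shows that $H$ is absolutely continuous and gives the formula for $H'$ below. The second gives the formula for $D'$, since $X\cdot\nu=r$ and $X\cdot\nabla V=r\sigma^{-1}P\nabla V\cdot\nu$ on $\mathbb S_r$:
\begin{equation}\label{HD}
H'=2D+\Big(\frac{d-1}r+O(1)\Big)H,\qquad
D'=2Z+\Big(\frac{d-2}r+O(1)\Big)D .
\end{equation}

By the weak maximum principle \cite[Theorem 8.1]{GT}, $|V|\ge\Lambda^{-1}$ at some point of $\mathbb S_1$. As $|\nabla V|\le\Lambda$, we have $H(1)\ge c$ and $D(1)\le C$. Let $(r_0,1]$, $r_0\ge0$, be the maximal interval on which $H>0$. On this interval the frequency $F=rD/H$ satisfies
\[
F'=\frac{2r}{H^2}\,(HZ-D^2)+O(1)F\ge-CF,
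\]
by \eqref{HD} and the Cauchy--Schwarz inequality $D^2\le HZ$. Hence $F\le e^CF(1)$ is bounded by a constant. The first formula in \eqref{HD} then gives $H'/H\le2N/r$ for a suitable $N$, so that
\[
H(r)\ge H(1)\,r^{2N}\ge cr^{2N},\qquad r_0<r\le1 .
\]
By continuity of $H$, this forces $r_0=0$. The lemma follows from $H(r)\le C\sup_{\mathbb B_r}V^2$.
\end{proof}

For $x\in\Omega$, consider the open ellipsoid
\[
E_x=x+R_x\,A(x)^{1/2}B(0,1)\subset\mathbb R^n,
\]
where $R_x$ is the largest number for which $E_x\subset\Omega$. Its closure meets $\Gamma$. By ellipticity, $R_x\le C$ and $E_x\supset B(x,c\dist(x,\Gamma))$.

\begin{lemma}\label{lvan}
For every $\delta>0$ there are $c,N>0$, depending on the data and on $\delta$, such that if $q\in\mathscr Q_M$, $x\in\Omega$ and $\sup_{E_x}|u_q|\ge\delta$, then
\[
\sup_{B(x,r)\cap\Omega}|u_q|\ge cr^N,\qquad0<r\le1 .
\]
\end{lemma}

\begin{proof}
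On $\overline\Omega\times\mathbb R$, let
\[
U(y,t)=e^tu_q(y),\qquad\mathcal A(y,t)=\begin{pmatrix}A(y)&0\\0&q(y)\end{pmatrix}.
\]
Then $\dv(\mathcal A\nabla U)=e^tL_qu_q=0$, and $\mathcal A$ is Lipschitz and elliptic, uniformly in $q$. Put $T=\mathcal A(x,0)^{1/2}$ and $\Phi(z)=(x,0)+R_xTz$, so that
\[
E_x\times\{0\}\subset\Phi(\mathbb B_1)\subset E_x\times(-C,C).
\]
By these inclusions, the bound $R_x\le C$ and Proposition \ref{preg}, the functions
\[
V=U\circ\Phi,\qquad P=T^{-1}(\mathcal A\circ\Phi)\,T^{-1}
\]
satisfy the hypotheses of Lemma \ref{lfreq}, with $\Lambda$ depending only on the data and $\delta$. Choose $C\ge1$ with $R_x\|T\|\le C$. Then $\Phi(\mathbb B_{r/C})\subset(B(x,r)\cap\Omega)\times(-1,1)$, whence
\[
e\sup_{B(x,r)\cap\Omega}|u_q|\ge\sup_{\mathbb B_{r/C}}|V|\ge c\,(r/C)^N.\qedhere
\]
\end{proof}

\subsection{Removing the weight}

\begin{proposition}\label{ppoint}
For every $\delta>0$ there are $C,\gamma>0$, depending on the data and on $\delta$, such that for every admissible pair and every $x\in\Omega$,
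\[
\sup_{E_x}|u_q|\ge\delta\quad\Longrightarrow\quad|q(x)-\tq(x)|\le C\varepsilon^\gamma .
\]
\end{proposition}

\begin{proof}
The functions $f=q-\tq$ and $w=\sqrt{I_q}\,f$ vanish on $\Gamma$. Extended by zero, they are Lipschitz on $\mathbb R^n$, with a constant $L\ge M$ depending only on the data. Thus $|w|\ge\frac12\|w\|_{L^\infty}$ on a ball of radius $\|w\|_{L^\infty}/(2L)$, and Theorem \ref{tw} gives
\[
\|w\|_{L^\infty}^{n+2}\le C\|w\|_{L^2}^2\le C\varepsilon .
\]
We may assume $f(x)\ne0$. Then $|f|\ge\frac12|f(x)|$ on $B(x,r)$, where $r=|f(x)|/(2L)\le1$. By Lemma \ref{lvan},
\[
\|w\|_{L^\infty}\ge\tfrac12\sqrt{q_0}\,|f(x)|\sup_{B(x,r)\cap\Omega}|u_q|\ge c\,|f(x)|^{N+1}.
\]
The two inequalities give the claim, with $1/\gamma=(n+2)(N+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tg}]
Since $\overline{E_x}$ meets $\Gamma$, we have $\sup_{E_x}|u_q|\ge\min_\Gamma|g|>0$ for every $x\in\Omega$. Apply Proposition \ref{ppoint} with $\delta=\min_\Gamma|g|$.
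\end{proof}

\begin{proof}[Proof of Theorem \ref{ti}]
As $g\not\equiv0$ and the functions $u_q$ are uniformly Lipschitz, there are $x_0\in\Omega$ and $\delta_0>0$ with $|u_q(x_0)|\ge\delta_0$ for all $q\in\mathscr Q_M$. Enlarge $K$ to a compact connected subset of $\Omega$ containing $x_0$. Choose $0<\rho\le1$ such that $B(y,2\rho)\subset E_y$ for all $y\in K$. By compactness and connectedness, there is an integer $\ell$ such that every $x\in K$ is the end of a chain $x_0,x_1,\dots,x_\ell=x$ in $K$ with $|x_{j+1}-x_j|\le\rho$.

We have $\sup_{E_{x_0}}|u_q|\ge\delta_0$. If $\sup_{E_{x_j}}|u_q|\ge\delta_j$, then Lemma \ref{lvan} and the inclusion $B(x_j,\rho)\subset E_{x_{j+1}}$ give $\sup_{E_{x_{j+1}}}|u_q|\ge\delta_{j+1}$, where $\delta_{j+1}>0$ depends only on $\delta_j$, $\rho$ and the data. Apply Proposition \ref{ppoint} with $\delta=\delta_\ell$.
\end{proof}

\section{Conclusion}

The stability estimates of \cite{CT1} follow from an energy identity and from the monotonicity of the frequency for the lifted equation \eqref{lift}. Both steps use the positivity and the Lipschitz bound of $q$. The zeros of $u_q$ cost only a smaller H\"older exponent, which we have not tried to optimize.

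\end{document}
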